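\documentclass[a4paper,10pt]{article}
\title{Generalized Silver and Miller measurability\\ without inaccessibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cohen}{\mathbb{C}}
\newcommand{\silver}{\mathbb{V}}
\newcommand{\sacks}{\mathbb{S}}
\newcommand{\miller}{\mathbb{M}}
\newcommand{\fullmiller}{\mathbb{M}_{\mathsf{full}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\stat}{\mathsf{stat}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\level}{\mathrm{Lev}}
\newcommand{\successor}{\mathrm{Succ}}
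\newcommand{\restric}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\force}{\Vdash}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. We prove that adding $\kappa^+$ Cohen subsets of $\kappa$ makes every $\On^\kappa$-definable colouring of $\kappa^\kappa$ by ordinals constant on a cube with stationarily many free coordinates. All $\On^\kappa$-definable sets become stationary-Silver measurable and stationary full-Miller measurable, with no inaccessible at or above $\kappa$, and both Silver games are determined for them. We also obtain stationary-Silver measurability without any hypothesis on cardinal arithmetic. Finally, Silver measurability of all sets implies Miller measurability of all sets exactly when $\kappa$ is not inaccessible. This answers questions of Laguzzi.
\end{abstract}

\section{Introduction and basic definitions}

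Solovay's theorem on the regularity of definable sets of reals carries over only in part to the $\kappa$-reals. The club filter lacks the Baire property \cite{HS01}, and there are similar counterexamples for the tree forcings with club splitting \cite{FKK16}. We show that stationary splitting, on the other hand, requires no large cardinals at all.

\textsf{Basic Notation.} Unless we say otherwise, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. A set is \emph{$\On^\kappa$-definable} if it is definable from a $\kappa$-sequence of ordinals. We write $\cohen$ for $\kappa$-Cohen forcing and $\cohen_\theta$ for the ${<}\kappa$-support product of $\theta$ copies of it. An \emph{alphabet} is a ground model set $\Sigma\subseteq H_\kappa$ with at least two elements.

A \emph{tree} is a nonempty $T\subseteq\Sigma^{<\kappa}$ without terminal nodes which is closed under initial segments and under unions of chains of length ${<}\kappa$. The last requirement, as in \cite{LMS16,Sc17}, ensures that every node lies on a branch. The set of branches is $[T]$, and $\successor(t,T)=\{a:t\conc a\in T\}$. We use the following classes of trees.
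\begin{itemize}
\item $T\subseteq 2^{<\kappa}$ is \emph{Sacks} ($T\in\sacks$) if every node has a splitting extension.
\item For $g\in(\Sigma\cup\{*\})^\kappa$, where $*$ is a new symbol, let $\level(g)=\{\alpha:g(\alpha)=*\}$. Let $T_g$ be the tree of all $t\in\Sigma^{<\kappa}$ that agree with $g$ outside $\level(g)$. If $\level(g)$ is unbounded, we call $[T_g]$ a \emph{cube}. If moreover $\Sigma=2$, then $T_g$ is \emph{Silver} ($T_g\in\silver$). The cube, or Silver tree, is \emph{stationary} or \emph{club} if $\level(g)$ is.
\item $T\subseteq\kappa^{<\kappa}$ is \emph{Miller} ($T\in\miller$) if every node has an extension with $\kappa$ immediate successors. It is \emph{full Miller} ($T\in\fullmiller$) if moreover $\successor(t,T)=\kappa$ for every splitting node $t$.
\item For each of these classes $\PP$, the class $\PP^\stat$ consists of those $T\in\PP$ in which every branch passes through splitting nodes at stationarily many levels. In the Miller cases only nodes with $\kappa$ immediate successors are counted.
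\end{itemize}

\begin{definition}
A set $X$ is \emph{$\PP$-measurable} if every $T\in\PP$ has a subtree $T'\in\PP$ with $[T']\subseteq X$ or $[T']\cap X=\emptyset$. It is \emph{weakly $\PP$-measurable} if there is at least one $T'\in\PP$ with this property.
\end{definition}

Laguzzi \cite{L15}, adapting a method of Schlicht \cite{Sc17}, proved two consistency results for $\On^\kappa$-definable sets. If $\kappa$ is inaccessible, then $\cohen_{\kappa^+}$ makes them $\silver^\stat$-measurable. If $\lambda>\kappa$ is inaccessible, then $\mathsf{Coll}(\kappa,{<}\lambda)$ makes them $\fullmiller$-measurable. He asked whether the first result holds for successor $\kappa$, and whether $\cohen$ then adds a stationary Silver tree of Cohen branches (Q.1 and Q.2 of \cite{L15}). He also asked whether $\lambda$ is needed (Q.3 and Q.4), and whether all sets can be Silver measurable while some set is not Miller measurable (Q.5). Two more problems are left open there: $\fullmiller^\stat$-measurability and the determinacy of two Silver games.

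L\"ucke, Motto Ros and Schlicht \cite{LMS16} obtained Miller measurability of $\mathbf\Sigma^1_1$ sets without a collapse, for suitably indestructible weakly compact $\kappa$. In the collapse of an inaccessible, Schlicht \cite{Sc17} proved the determinacy of the Banach--Mazur game of length $\kappa$ for definable sets, and Schlicht and Szir\'aki \cite{SS23} proved the open dihypergraph dichotomy.

We answer all of the above questions. Our main result removes both inaccessibles, in a single model.
\begin{itemize}
\item[($\star$)] For every cardinal $\theta>\kappa$, the forcing $\cohen_\theta$ makes every $\On^\kappa$-definable $c:\kappa^\kappa\to\On$ constant on a stationary cube. It makes all $\On^\kappa$-definable sets $\PP$-measurable and $\PP^\stat$-measurable for $\PP\in\{\sacks,\silver,\miller,\fullmiller\}$ (Theorem~\ref{main}).
\end{itemize}
This can be arranged at all regular uncountable cardinals at once (Corollary~\ref{global}). With ordinary Cohen reals we get the Silver part at any cardinal, even a singular one (Theorem~\ref{ccc}). Club-Silver measurability fails for the club filter \cite{L15}, but its game version holds.
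\begin{itemize}
\item[($\star\star$)] In the model of ($\star$), both Silver games of \cite{L15} are determined for all $\On^\kappa$-definable sets (Theorem~\ref{games}).
\end{itemize}
The answer to Q.5 depends on $\kappa$.
\begin{itemize}
\item[($\star{\star}\star$)] If $\kappa$ is not inaccessible, then Silver measurability of all sets implies Miller and full-Miller measurability of all sets. If $\kappa$ is inaccessible, both implications fail in a model of $\mathsf{ZF}+\mathsf{DC}_\kappa$ (Theorems~\ref{implication} and~\ref{separation}).
\end{itemize}

Computing a quotient from the conditions that decide a branch up to their own height is Schlicht's idea, and Laguzzi applied it to the generic Silver tree. In \cite{L15} the branches are first made Cohen by putting all terminal nodes of a condition into a given dense set. That step accounts for both inaccessibles. We observe that the quotient argument already yields genericity, one branch at a time, and that it works for an alphabet of size $\kappa$.

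The paper is organized as follows. Section~\ref{sec:good} isolates the quotient argument, and section~\ref{sec:cubes} applies it to generic cubes. Sections~\ref{sec:meas}, \ref{sec:games} and~\ref{sec:versus} prove ($\star$), ($\star\star$) and ($\star{\star}\star$), respectively. The last section lists some questions.

\section{Good reals and continuous projections}\label{sec:good}

Fix a ground model $N$, a cardinal $\theta>\kappa$ and a $\cohen_\theta$-generic extension $W$ of $N$. All intermediate models have the same ${<}\kappa$-sequences of ordinals, and hence the same $\cohen_\theta$. We force with $\Sigma^{<\kappa}$ ordered by extension, and we identify $\Sigma^\kappa\times\Lambda^\kappa$ with $(\Sigma\times\Lambda)^\kappa$.

\begin{definition}
A model $M$ is \emph{good} if $M=N[z]$ for some $z\subseteq\kappa$ and $W$ is a $\cohen_\theta$-generic extension of $M$. A real $k\in\Sigma^\kappa\cap W$ is \emph{Cohen} over $M$ if it is $\Sigma^{<\kappa}$-generic over $M$. It is \emph{good} over $M$ if, in addition, $M[k]$ is good.
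\end{definition}

\begin{fact}\label{basic}
Let $M$ be good.
\begin{itemize}
\item[(a)] In $M$, if $R$ is ${<}\kappa$-closed and $|R|\le\kappa$, then $R\times\cohen_\theta$ is equivalent to $\cohen_\theta$.
\item[(b)] Every $s\in\Sigma^{<\kappa}$ is an initial segment of a real that is good over $M$.
\item[(c)] Every $\kappa$-sequence in $W$ of elements of $M$ lies in $M[h]$ for some $h\in\kappa^\kappa$ that is good over $M$.
\item[(d)] If $k$ is good over $M$ and $h$ is good over $M[k]$, then $(k,h)$ and $h$ are good over $M$.
\item[(e)] If $k$ is good over $M$, $v\in M$ and $W\models\varphi(k,v)$, then there is $s\subset k$ such that $W\models\varphi(k',v)$ for all $k'\supset s$ that are good over $M$.
\end{itemize}
\end{fact}

These facts are standard. For (a), the forcing $R\times\cohen$ is ${<}\kappa$-closed, has size $\kappa$ and has antichains of size $\kappa$ below every condition, so it is equivalent to $\cohen$. For (b) and (c), split off $\kappa$ coordinates of $\cohen_\theta$, using the $\kappa^+$-cc. Item (d) follows from the product lemma and (a). Item (e) is Solovay's argument: by weak homogeneity, some $s\subset k$ forces that $\cohen_\theta$ forces $\varphi(\dot k,v)$.

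The next lemma is an abstract form of the quotient argument of \cite{Sc17,L15}.

\begin{lemma}\label{projection}
Let $M$ be good, let $k\in\Sigma^\kappa$ be good over $M$, and let $r_0\subset k$. Suppose that $R$ and $\pi:R\to\Lambda^{<\kappa}$ belong to $M$ and satisfy:
\begin{itemize}
\item[(i)] $R\subseteq\Sigma^{<\kappa}$ is a set of extensions of $r_0$ which is dense below $r_0$ and closed under unions of nonempty chains of length ${<}\kappa$;
\item[(ii)] $\pi$ is monotone and preserves these unions;
\item[(iii)] if $r\in R$ and $\pi(r)\subseteq t\in\Lambda^{<\kappa}$, then $t\subseteq\pi(r')$ for some $r'\supseteq r$ in $R$.
\end{itemize}
Then $x=\bigcup\{\pi(r):r\in R,\ r\subset k\}$ is good over $M$.
\end{lemma}

\begin{proof}
The filter $K=\{r\in R:r\subset k\}$ is $R$-generic over $M$, and $M[K]=M[k]$. By (iii), the preimage under $\pi$ of an open dense set is dense. So $x$ is Cohen over $M$.

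Put $R_x=\{r\in R:\pi(r)\subset x\}$. We check that $K$ is $R_x$-generic over $M[x]$. Let $t_0\subset x$ force that $\dot D$ is a dense subset of $R_{\dot x}$, and consider any $r\in R$ with $\pi(r)\supseteq t_0$. Since $\pi(r)\force r\in R_{\dot x}$, there are $r'\supseteq r$ in $R$ and $t\supseteq\pi(r')$ with $t\force r'\in\dot D$. By (iii), there is $r''\supseteq r'$ in $R$ with $\pi(r'')\force r'\in\dot D$. By density some such $r''$ lies in $K$, and then $r'\in K\cap\dot D^x$.

In $M[x]$, every chain in $R_x$ of length ${<}\kappa$ belongs to $M$, and its union lies in $R_x$ by (i) and (ii). So $R_x$ is ${<}\kappa$-closed and of size at most $\kappa$. As $W$ is an $R_x\times\cohen_\theta$-generic extension of $M[x]$, the argument for Fact~\ref{basic}(a), carried out in $M[x]$, shows that $M[x]$ is good.
\end{proof}

\section{Generic cubes of Cohen branches}\label{sec:cubes}

From now on, sets of branches are computed in $W$.

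\begin{lemma}\label{cube}
Let $M$ be good, let $g\in(\Sigma\cup\{*\})^\kappa$ be good over $M$, and let $x\in[T_g]$. Let $Z\in M$ be a subset of $\Sigma^{<\kappa}$, and put $E=\{\alpha:x\restric\alpha\in Z\}$.
\begin{itemize}
\item[(1)] $x$ is good over $M$.
\item[(2)] If $Z$ is dense in $\Sigma^{<\kappa}$, then $E\cap\level(g)$ is unbounded.
\item[(3)] If $E$ is stationary, then so is $E\cap\level(g)$. In particular, $\level(g)$ is stationary.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\in W$ be any club. By Fact~\ref{basic}(c,d), there is $h\in\kappa^\kappa$ such that $k=(g,h)$ is good over $M$ and $x,C\in M[k]$. Fix names for $x$ and $C$ such that every condition forces that $\dot x\in[T_{\dot g}]$ and that $\dot C$ is a club. Let $R$ be the set of conditions $r$ that decide $\dot x\restric|r|$, and let $\pi(r)$ be the decided value.

(1) Clearly $R$ is closed under unions of short chains, and $\pi$ preserves them. To see that $R$ is dense, start with any $r_0$ and choose $r_{n+1}\supseteq r_n$ deciding $\dot x\restric|r_n|$. Then $\bigcup_nr_n\in R$.

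Now let $r\in R$ and $\pi(r)\subseteq t\in\Sigma^{<\kappa}$. Extend $r$ to a condition $r^t$ of length $|t|$ by putting
\[
r^t(\alpha)=(t(\alpha),0)\qquad\text{for }|r|\le\alpha<|t|.
\]
None of the new coordinates is free, so $r^t\force t\subset\dot x$. Thus $r^t\in R$ and $\pi(r^t)=t$, and Lemma~\ref{projection} applies.

(2) Given $r\in R$ and $\beta<\kappa$, choose $t\in Z$ with $t\supseteq\pi(r)$ and $|t|>\beta$. Then $r^t\conc(*,0)$ forces that $|t|\in\level(\dot g)$ and $\dot x\restric|t|\in Z$. The conclusion follows by density.

(3) Suppose that $C\cap E\cap\level(g)=\emptyset$, and let $r_0\subset k$ force this. For each $\beta$ there is $\gamma$ such that $k\restric\gamma$ decides $\dot x\restric\beta$ and forces some specific ordinal between $\beta$ and $\gamma$ into $\dot C$. Hence, for club many $\alpha>|r_0|$, we have $k\restric\alpha\in R$ and $k\restric\alpha\force\alpha\in\dot C$. Pick such an $\alpha$ in $E$. Then $(k\restric\alpha)\conc(*,0)$ extends $r_0$ and forces $\alpha$ into all three sets, a contradiction. For the last assertion take $Z=\Sigma^{<\kappa}$.
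\end{proof}

Taking $M=N$ and $\Sigma=2$ or $\Sigma=\kappa$, we get a positive answer to Q.2 of \cite{L15}.

\begin{corollary}
$\cohen$ adds a stationary Silver tree of Cohen branches and a stationary full Miller tree of Cohen branches.
\end{corollary}

To move a cube into a given tree $T\subseteq\Sigma^{<\kappa}$, where $\Sigma\in\{2,\kappa\}$, we use the length-preserving retraction $\rho_T:\Sigma^{\le\kappa}\to T\cup[T]$ defined recursively by
\[
\rho_T(x)(\alpha)=
\begin{cases}
x(\alpha)&\text{if }x(\alpha)\in\successor(\rho_T(x)\restric\alpha,T),\\
\min\successor(\rho_T(x)\restric\alpha,T)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{subtree}
Let $\PP$ be one of $\sacks,\silver,\miller,\fullmiller$ or their stationary versions, and let $\Sigma\in\{2,\kappa\}$ be its alphabet. Let $M$ be good, let $T\in M$ belong to $\PP$ in $W$, and let $g\in(\Sigma\cup\{*\})^\kappa$ be good over $M$. Then $T'=\rho_T''T_g$ is a subtree of $T$ in $\PP$, and $[T']=\rho_T''[T_g]$.
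\end{lemma}

\begin{proof}
A sequence $t\in T\cup[T]$ is in the image of $T_g\cup[T_g]$ if and only if, for each $\alpha\in|t|\setminus\level(g)$, the value $t(\alpha)$ is the successor of $t\restric\alpha$ that $\rho_T$ selects for the input $g(\alpha)$. Indeed, in that case a preimage is given by $t$ on $\level(g)$ and by $g$ elsewhere. So $T'$ is a tree and $[T']=\rho_T''[T_g]$. Its nodes at levels in $\level(g)$ keep all their successors from $T$, and its other nodes do not split. If $T$ is Silver, the successor sets in $T'$ depend only on the level.

Let $Z$ be the set of $t\in\Sigma^{<\kappa}$ such that $\rho_T(t)$ splits in $T$ (has $\kappa$ successors, in the Miller cases). Then $Z\in M$. It is dense, because $\rho_T(t\conc s)=\rho_T(t)\conc s$ whenever the right-hand side is in $T$. By Lemma~\ref{cube}(2), every branch of $T'$ passes through splitting nodes of the required kind at unboundedly many levels. By Lemma~\ref{cube}(3), it does so at stationarily many levels if $\PP$ is one of the stationary classes.
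\end{proof}

\section{Stationary-Silver and full-Miller measurability}\label{sec:meas}

\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and let $\theta>\kappa$ be a cardinal. Then $\cohen_\theta$ forces the following.
\begin{itemize}
\item[(1)] Every $\On^\kappa$-definable $c:\kappa^\kappa\to\On$ is constant on a stationary cube.
\item[(2)] Every $\On^\kappa$-definable set is $\PP$-measurable and $\PP^\stat$-measurable, for each $\PP\in\{\sacks,\silver,\miller,\fullmiller\}$.
\item[(3)] Every $\On^\kappa$-definable relation $F\subseteq\kappa^\kappa\times\On^\kappa$ with domain $\kappa^\kappa$ has a continuous uniformization on a stationary cube.
\end{itemize}
\end{theorem}

We state the main step separately, since it is used again in section~\ref{sec:versus}.

\begin{claim}\label{constant}
Let $M$ be good and let $c:\Sigma^\kappa\to\On$ be definable in $W$ from parameters in $M$. Then $c$ is constant on $[T_g]$ for some $g\in(\Sigma\cup\{*\})^\kappa$ that is good over $M$.
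\end{claim}

\begin{proof}
Take $x_0\in\Sigma^\kappa$ good over $M$. The ordinal $c(x_0)$ belongs to $M$. So by Fact~\ref{basic}(e) there is $s\subset x_0$ such that $c(x)=c(x_0)$ for all good $x\supset s$. Take a good $g\supset s$. Every $x\in[T_g]$ extends $s$, and is good by Lemma~\ref{cube}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{basic}(c), the parameter of the definition lies in a good model $M$. Item (1) follows from Claim~\ref{constant} and Lemma~\ref{cube}(3).

For (2), let a set $X$ and a tree $T$ be given. We may assume that $T\in M$. Apply Claim~\ref{constant} to the characteristic function of $\rho_T^{-1}[X]$, and then Lemma~\ref{subtree}.

For (3), take $x_0\in\kappa^\kappa$ good over $M$ and $w$ with $(x_0,w)\in F$. There are $h_0\in\kappa^\kappa$ and a name $\dot w$ for an element of $\On^\kappa$ such that $(x_0,h_0)$ is good over $M$ and $w=\dot w^{(x_0,h_0)}$. By Fact~\ref{basic}(e), there is $s$ such that $(x,\dot w^{(x,h)})\in F$ for all good $(x,h)\supset s$. Take a good $g\supset s$ in $((\kappa\times\kappa)\cup\{*\})^\kappa$, and let $h$ be the second coordinate of some branch of $T_g$. By Lemma~\ref{cube}, the set $\{x:(x,h)\in[T_g]\}$ is a stationary cube on which $x\mapsto\dot w^{(x,h)}$ uniformizes $F$. This map is continuous, because each initial segment of its value is decided by an initial segment of $(x,h)$.
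\end{proof}

\begin{remark}
Item (1) fails for club cubes, and it fails for $\kappa=\omega$, already for a union of $\kappa$ closed sets. Fix a bijection $d:\kappa\to\kappa^{<\kappa}$, and let $X$ be the set of $x\in\kappa^\kappa$ such that $d(x(\alpha))=x\restric\alpha$ for only boundedly many $\alpha$. Every cube clearly has a point outside $X$.

Suppose that $\level(g)$ is closed unbounded; for $\kappa=\omega$ this holds for every cube. For $\alpha\in\level(g)$, choose $x(\alpha)$ recursively so that $d(x(\alpha))\ne x\restric\alpha$, and so that $x(\alpha)\ne d(g(\gamma))(\alpha)$ whenever the latter is defined and $\gamma$ lies strictly between $\alpha$ and the next element of $\level(g)$. This excludes fewer than $\kappa$ values. The resulting $x\in[T_g]$ has $d(x(\gamma))\ne x\restric\gamma$ for all $\gamma\ge\min\level(g)$, so $x\in X$.
\end{remark}

\begin{corollary}\label{global}
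Assume $\mathsf{GCH}$. There is a class forcing extension, preserving cofinalities and $\mathsf{GCH}$, in which (1)--(3) of Theorem~\ref{main} hold for every regular uncountable $\kappa$.
\end{corollary}

\begin{proof}
Use the Easton support iteration that adds $\kappa^+$ Cohen subsets to each regular uncountable $\kappa$. It is standard that this preserves cofinalities and $\mathsf{GCH}$. Let $W_\kappa$ be the model obtained just after stage $\kappa$. Theorem~\ref{main} applies to it. In $W_\kappa$, the rest of the iteration is ${\le}\kappa$-closed, ordinal definable and cone homogeneous, that is, any two conditions have extensions with isomorphic cones (see \cite{DF08}). So it adds no $\kappa$-sequences of ordinals, and a statement about such sequences holds in the final model exactly when the trivial condition forces it. Hence the sets, functions and relations in question are already $\On^\kappa$-definable in $W_\kappa$, and the witnesses found there remain witnesses.
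\end{proof}

\paragraph{Dropping the cardinal arithmetic.}
For Silver measurability, even the hypothesis $\kappa^{<\kappa}=\kappa$ can be removed, by using a different forcing. Until the end of this section, $\kappa$ is any infinite cardinal, and Silver trees are the $T_f$ with $f\in\{0,1,*\}^\kappa$ and $\level(f)$ unbounded. We write $\Fn(I,\Sigma)$ for the forcing with finite partial functions. For projective sets and $\kappa=\omega$, the next result is known; see \cite{H03,BHL05}.

\begin{theorem}\label{ccc}
Let $\kappa<\theta$ be infinite cardinals. Then $\Fn(\theta,2)$ forces all $\On^\kappa$-definable subsets of $2^\kappa$ to be $\silver$-measurable, and also $\silver^\stat$-measurable if $\mathrm{cf}(\kappa)>\omega$.
\end{theorem}

\begin{proof}
Within this proof, call an intermediate model $M$ good if the final model is an $\Fn(\theta,2)$-generic extension of it. For finite $\Sigma$, call $k\in\Sigma^\kappa$ good over $M$ if it is $\Fn(\kappa,\Sigma)$-generic and $M[k]$ is good. Items (b)--(e) of Fact~\ref{basic} hold for the same reasons as before, with finite partial functions in place of initial segments.

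We show that if $g\in\{0,1,*\}^\kappa$ is good over a good $M$, then so is every $x\in[T_g]$. Choose $h,e\in2^\kappa$ such that $k=(g,h,e)$ is good over $M$ and $x\in M[g,h]$. Let $\dot x$ be a name for $x$ which does not involve $e$ and is forced to be a branch of $T_{\dot g}$. By the ccc, each $\dot x(\alpha)$ depends on countably many coordinates. Closing off under this dependence, partition $\kappa$ in $M$ into a well-ordered sequence of countably infinite sets $B_\xi$ such that $\dot x\restric B_\xi$ depends only on $A_\xi\cup B_\xi$, where $A_\xi=\bigcup_{\eta<\xi}B_\eta$. We view the forcing that adds $k$ as the finite support iteration of the countable forcings $Q_\xi=\Fn(B_\xi,\{0,1,*\}\times2\times2)$.

Work in any extension of $M$ by the coordinates in $A_\xi$. Let $p\in Q_\xi$, and let $D\subseteq\Fn(B_\xi,2)$ be open dense. Going through the finitely many $t\in2^{\dom(p)}$, find a single $s\in\Fn(B_\xi\setminus\dom(p),2)$ with $t\cup s\in D$ for all such $t$. Extend $p$ so that its $g$-part contains $s$. This shows that $Q_\xi$ forces $\dot x\restric B_\xi$ to be $\Fn(B_\xi,2)$-generic. Moreover, every element of $\Fn(B_\xi,2)$ is forced into $\dot x$ by some condition.

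So $Q_\xi$ factors as $\Fn(B_\xi,2)$, which adds $\dot x\restric B_\xi$, followed by a countable quotient. The quotient is atomless because of $e$, and hence equivalent to Cohen forcing. Therefore $\Fn(B_\xi,2)\times\Fn(B_\xi,2)$ embeds densely into the Boolean completion of $Q_\xi$, in such a way that the first generic is $\dot x\restric B_\xi$.

Now form the finite support iteration of these completions. Since supports are finite, an induction on the length shows that the original iteration is dense in it, and that the embeddings just found combine to a dense embedding of $\Fn(\kappa,2)\times\Fn(\kappa,2)$. Thus $M[k]=M[x,y]$ for some $y$ such that $(x,y)$ is generic for this product. So $x$ is good.

Given $X$ and a Silver tree $T=T_f$, take a good $M$ containing $f$ and the parameter of $X$. The proof of Claim~\ref{constant} gives a good $g$ such that $\rho_T''[T_g]$ is contained in $X$ or disjoint from $X$. The free coordinates of this set are $\level(f)\cap\level(g)$. By genericity, $\level(g)$ meets every infinite subset of $\kappa$ in $M$, so this intersection is unbounded. If $\mathrm{cf}(\kappa)>\omega$, then by the ccc every club contains a club from $M$. So the intersection is stationary whenever $\level(f)$ is.
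\end{proof}

\begin{remark}
Corollary~\ref{global} cannot be extended to any singular cardinal of uncountable cofinality. Shelah \cite{Sh97} proved that if such a $\kappa$ is a strong limit, then $\mathcal P(\kappa)\subseteq\mathrm{HOD}_z$ for some $z\subseteq\kappa$. So $2^\kappa$ has an $\On^\kappa$-definable well-ordering. Let $X$ be the set of those $x$ that differ in an even number of places from their least finite modification. Changing one value of $x$ changes membership in $X$, so $X$ is not weakly Silver measurable.
\end{remark}

\section{The club-Silver games}\label{sec:games}

We return to the setting of section~\ref{sec:good}. For club Silver trees, write $T'\preceq T$ if $T'\subseteq T$ and $T'$ has a strictly longer stem. The intersection of a $\preceq$-decreasing sequence of limit length ${<}\kappa$ is a club Silver tree, and its stem is the union of the earlier stems.

In the games $G_1(X)$ and $G_2(X)$ of \cite{L15}, players I and II alternately choose the terms of a $\preceq$-decreasing sequence of length $\kappa$. Player I starts. At limit stages, I moves in $G_1(X)$ and II moves in $G_2(X)$. The output is the union of the stems, and I wins if it belongs to $X$. Unlike in the Banach--Mazur game of \cite{Sc17}, a player has $2^\kappa$ possible moves, and one move can fix $\kappa$ values of the output.

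\begin{theorem}\label{games}
In $W$, let $X\subseteq2^\kappa$ be $\On^\kappa$-definable.
\begin{itemize}
\item[(1)] If every club Silver tree has a club Silver subtree $T$ with $[T]\cap X=\emptyset$, then II has a winning strategy in $G_1(X)$. Otherwise I has one.
\item[(2)] If $[T]\subseteq X$ for some club Silver tree $T$, then I has a winning strategy in $G_2(X)$. Otherwise II has one.
\end{itemize}
\end{theorem}

Let $\Gamma(X,T)$ be the game $G_1(X)$ with the first move required to be $\preceq T$. We call its first player, who moves at all even stages, the \emph{leader}.

\begin{lemma}\label{leader}
In $W$, let $T$ be club Silver, and let $X$ be an $\On^\kappa$-definable set that meets $[T']$ for every club Silver $T'\subseteq T$. Then the leader has a winning strategy in $\Gamma(X,T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{games} from Lemma~\ref{leader}]
In each item, the first alternative gives a win in one move. If the hypothesis of (1) fails at $T$, then I plays as the leader in $\Gamma(X,T)$. If the hypothesis of (2) fails and I opens with $T$, then II plays as the leader in $\Gamma(2^\kappa\setminus X,T)$.
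\end{proof}

The idea for the lemma is as follows. One point of $X$ on a generic club Silver tree has a name $\dot y$. During the play, the leader builds a new good generic which interprets $\dot y$ as the output.

\textsf{Notation.} For $g\in\{0,1,*\}^\kappa$ with $\level(g)$ unbounded, let $\bar T_g$ be the club Silver tree obtained by also putting $*$ at all limit points of $\level(g)$. If $g$ has no $*$ in an open interval $(\alpha,\beta)$, then all branches of $\bar T_g$ agree with $g$ on that interval.

Fix a good $M$. Let $P=(\{0,1,*\}\times\kappa)^{<\kappa}$, and let $\dot g$ name the first coordinate of its generic. Let $\dot y\in M$ be a $P$-name that is forced to be a branch of $\bar T_{\dot g}$. Call $u\in2^{<\kappa}$ \emph{safe} for $q\in P$ if for every $u'\supseteq u$ in $2^{<\kappa}$, some $q'\supseteq q$ forces $u'\subset\dot y$. This relation belongs to $M$, and it is preserved when $u$ is extended.

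\begin{claim}\label{safe}
\begin{itemize}
\item[(a)] For all $p\in P$, $\beta<\kappa$ and $s:(|p|,\beta)\to2$, some $q\supseteq p$ forces $s\subset\dot y$.
\item[(b)] $\dot y$ is forced to be Cohen over $M$. Hence, if $g$ is good over $M$, then all branches of $\bar T_g$ in $W$ are Cohen over $M$.
\item[(c)] For every $q\in P$ some $u$ is safe for $q$.
\end{itemize}
\end{claim}

\begin{proof}
For (a), copy $s$ into the first coordinate.

For (b), let $p\in P$ and an open dense $D\subseteq2^{<\kappa}$ in $M$ be given. As in Lemma~\ref{cube}, we may assume that $p$ decides $\dot y\restric|p|$, say with value $t$. Choose $s$ with $t\conc0\conc s\in D$ and $t\conc1\conc s\in D$, and apply (a). The second assertion follows because, by Fact~\ref{basic}(c,d), every branch in $W$ has a name of this kind.

If (c) failed for $q$, then the set of $u$ with $q\force u\not\subset\dot y$ would be dense, contradicting (b).
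\end{proof}

\begin{proof}[Proof of Lemma~\ref{leader}]
The increasing enumeration of the splitting levels of $T$ is continuous. So the induced bijection $2^\kappa\to[T]$ matches the club Silver trees with the club Silver subtrees of $T$, and it respects $\preceq$. We may therefore assume that $T=2^{<\kappa}$.

Let $M$ be a good model containing the parameter of $X$, and let $g_0$ be good over $M$. By hypothesis, some branch of $\bar T_{g_0}$ is in $X$. By Fact~\ref{basic}(c,d,e), there are a name $\dot y$ as above and $p_0\in P$ such that
\begin{equation}\label{target}
\dot y^k\in X\quad\text{for every }k\supset p_0\text{ that is good over }M.
\end{equation}

\textsf{The strategy.} Choose $(g,e)\in(\{0,1,*\}\times P)^\kappa$ good over $M$, such that $g$ begins with a binary sequence that is safe for $p_0$ and longer than $p_0$. The leader opens with $\bar T_g$. Its stem $u_0$ is safe for $p_0$.

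At each even stage $\xi>0$, the leader plays a tree with stem $u_\xi$ and records a condition $p_\xi\in P$, as follows. Let $U$ be the intersection of the earlier moves, let $t=t_\xi$ be its stem, and put $\alpha=\alpha_\xi=|t|$. Let $p$ be the union of the conditions recorded so far, starting with $p_0$. Call a pair $(q,u)$ \emph{admissible} if
\begin{itemize}
\item[-] $q\supseteq p$ and $q\force t\subset\dot y$;
\item[-] $u$ is a splitting node of $U$ that is safe for $q$;
\item[-] $\alpha<|q|\le|u|$.
\end{itemize}
The leader picks an admissible pair $(p_\xi,u_\xi)$, with $p_\xi=e(\alpha)$ if that is possible, and plays the tree of all nodes of $U$ comparable with $u_\xi$.

\textsf{Admissible pairs exist.} First, for every $s:(\alpha,\beta)\to2$, some $q\supseteq p$ forces $t\cup s\subset\dot y$. If $\xi=\eta+2$, this holds because $t\supseteq u_\eta$ and $u_\eta$ is safe for $p=p_\eta$. If $\xi$ is a limit, then admissibility at the earlier stages gives
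\begin{equation}\label{limit}
|p|=\alpha\quad\text{and}\quad p\force t\subset\dot y,
\end{equation}
and we apply Claim~\ref{safe}(a).

Let $D$ be the set of all $s:(\alpha,\beta)\to2$, with $\alpha<\beta<\kappa$, for which there are $i<2$ and $q\supseteq p$ such that $|q|>\alpha$, $q\force t\subset\dot y$, and $(t\conc i)\cup s$ is safe for $q$. Then $D\in M$. It is also dense. Indeed, given $s$, take $q\supseteq p$ of length ${>}\alpha$ that forces $t\cup s\subset\dot y$ and decides $\dot y(\alpha)$, say with value $i$. By Claim~\ref{safe}(c) there are arbitrarily long sequences safe for $q$, and any long enough one extends $(t\conc i)\cup s$.

Now take any $z\in[U]$. Since $U\subseteq\bar T_g$, Claim~\ref{safe}(b) shows that $z$ is Cohen over $M$. So $s=z\restric(\alpha,\beta)$ is in $D$ for some $\beta$, with witnesses $i$ and $q$. As $U$ is a Silver tree that splits at level $\alpha$, we have $(t\conc i)\cup s\in U$. Any long enough splitting node $u$ of $U$ above it makes $(q,u)$ admissible.

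\textsf{The strategy wins.} Consider any run in $W$ that follows the strategy. Put $k=\bigcup_\xi p_\xi$, and let $C$ be the club $\{\alpha_\xi:\xi<\kappa\text{ a limit}\}$. We claim:
\begin{itemize}
\item[($\dagger$)] if $\alpha\in C$, $q=e(\alpha)$ properly extends $k\restric\alpha$, and some $u$ of length ${>}\alpha$ is safe for $q$ and agrees with $g$ on $(\alpha,|u|)$, then $q\subset k$.
\end{itemize}
To see this, consider the limit stage $\xi$ with $\alpha=\alpha_\xi$. By (\ref{limit}), $p=k\restric\alpha$ and $q\force t\subset\dot y$. Since $u$ is safe for $q$, it follows that $t\subset u$. All branches of $U\subseteq\bar T_g$ agree with $u$ on $(\alpha,|u|)$, and $U$ splits at level $\alpha$, so $u\in U$. Then $(q,u')$ is admissible for every long enough splitting node $u'\supseteq u$ of $U$. So the leader chose $p_\xi=q$, which proves ($\dagger$).

Choose $h\in\kappa^\kappa$ such that $(g,e,h)$ is good over $M$ and $k,C\in M[g,e,h]$. Let $\dot k,\dot C$ be names for them. Let $r_0\subset(g,e,h)$ force that $\dot k\in(\{0,1,*\}\times\kappa)^\kappa$, that $\dot C$ is a club, and that ($\dagger$) holds. Define
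\[
R=\{r\supseteq r_0:\ r\text{ decides }\dot k\restric|r|\text{ and }r\force|r|\in\dot C\},
\]
and let $\pi(r)\in P$ be the decided value. Conditions (i) and (ii) of Lemma~\ref{projection} hold as in Lemma~\ref{cube}. For density, one also lets $r_{n+1}$ force some ordinal between $|r_n|$ and $|r_{n+1}|$ into $\dot C$.

For (iii), let $r\in R$, $\alpha=|r|$ and $\pi(r)\subsetneq q\in P$. Choose $u$ safe for $q$ with $|u|>\alpha$. Extend $r$ to a condition $r'$ whose $e$-coordinate at $\alpha$ is $q$, and whose $g$-coordinate agrees with $u$ on $[\alpha,|u|)$. By ($\dagger$), $r'\force q\subset\dot k$. So $q\subseteq\pi(r'')$ for every long enough $r''\supseteq r'$ in $R$.

By Lemma~\ref{projection}, $k$ is good over $M$. Since $p_\xi\force t_\xi\subset\dot y$ for all even $\xi>0$, the output of the run is $\dot y^k$. It belongs to $X$ by (\ref{target}).
\end{proof}

\section{Silver vs Miller}\label{sec:versus}

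\begin{theorem}\label{implication}
Assume that $\kappa=\kappa^{<\kappa}$ is uncountable and not strongly inaccessible. Let $\Theta$ be a family of subsets of $2^\kappa$ and $\kappa^\kappa$ that is closed under continuous preimages. If all subsets of $2^\kappa$ in $\Theta$ are weakly Silver measurable, then all subsets of $\kappa^\kappa$ in $\Theta$ are $\miller$-measurable and $\fullmiller$-measurable.
\end{theorem}

The proof uses no choice beyond the regularity of $\kappa$ and a bijection between $\kappa$ and $\kappa^{<\kappa}$. So it applies to the family of all sets in a model of $\mathsf{ZF}+\mathsf{DC}_\kappa$.

\begin{theorem}\label{separation}
Let $\kappa$ be strongly inaccessible. Some ${<}\kappa$-closed forcing extension has an inner model of $\mathsf{ZF}+\mathsf{DC}_\kappa$, containing all its subsets of $\kappa$, in which every subset of $2^\kappa$ is $\silver$-measurable and $\silver^\stat$-measurable, while some subset of $\kappa^\kappa$ is not weakly Miller measurable.
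\end{theorem}

We start with the implication. Call a monotone family $\langle w_\sigma:\sigma\in\kappa^{<\kappa}\rangle$ in $\kappa^{<\kappa}$ a \emph{scheme} if, for each $\sigma$, the sequences $w_{\sigma\conc\eta}$ for $\eta<\kappa$ properly extend $w_\sigma$ and take pairwise different values at $|w_\sigma|$. The scheme is \emph{full} if $w_{\sigma\conc\eta}\supseteq w_\sigma\conc\eta$ for all $\sigma$ and $\eta$. The downward closure of a (full) scheme is a (full) Miller tree. Its branches are the unions $\bigcup_\xi w_{z\restric\xi}$ for $z\in\kappa^\kappa$.

\begin{lemma}\label{map}
Assume that $2^\mu=\kappa$ for some $\mu<\kappa$. There is a continuous $H:2^\kappa\to\kappa^\kappa$ such that, for every Silver tree $T$, there is a full Miller tree $U$ with $[U]\subseteq H''[T]$.
\end{lemma}

\begin{proof}
There are $\kappa$ sequences $f\in\{0,1,*\}^{<\kappa}$ with at least $\mu$ stars, and each has $\kappa$ completions in $2^{|f|}$. By a recursion of length $\kappa$, choose $b:2^{<\kappa}\to\kappa$ that takes every value on the completions of each such $f$. Fix an injection $\nu:2^{<\kappa}\to\kappa$. Let $n(t)<\kappa$ be the least ordinal greater than $|t|$ and than all $\nu(t\restric\xi)$ for $\xi\le|t|$.

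For $x\in2^\kappa$, define a continuous increasing sequence by $\alpha_0=0$ and $\alpha_{\xi+1}=n(x\restric\alpha_\xi)$, and put
\[
H(x)(\xi)=b(x\restric\alpha_{\xi+1}).
\]
Call the sequences $t=x\restric\alpha_\xi$ \emph{checkpoints}. Such a $t$ determines $\xi$ and $H(x)\restric\xi$, and we denote the latter by $H(t)$. In particular, $H$ is continuous. Checkpoints are closed under unions of short chains. Every extension $t'$ of a checkpoint $t$ with $|t'|=n(t)$ is a checkpoint, and $H(t')=H(t)\conc b(t')$.

Fix a Silver tree $T$. Call a checkpoint $t\in T$ \emph{rich} if the interval $[|t|,n(t))$ contains at least $\mu$ splitting levels of $T$. We claim that every checkpoint $t_0\in T$ has a rich extension. Choose $\beta<\gamma<\kappa$ such that $[|t_0|,\beta)$ and $[\beta,\gamma)$ each contain $\mu$ splitting levels. Then $T$ has $\kappa$ nodes of length $\beta$ above $t_0$. So some branch $x\supset t_0$ has $\nu(x\restric\beta)\ge\gamma$. For this $x$, take $\xi$ with $\alpha_\xi\le\beta<\alpha_{\xi+1}$. Then $\alpha_\xi\ge|t_0|$ and $\alpha_{\xi+2}>\gamma$. Hence $x\restric\alpha_\xi$ or $x\restric\alpha_{\xi+1}$ is rich.

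Now choose a monotone family of rich checkpoints $t_\sigma\in T$, for $\sigma\in\kappa^{<\kappa}$. At limits, take a rich extension of the union. Given $t_\sigma$ and $\eta<\kappa$, richness provides $t'\in T$ of length $n(t_\sigma)$ above $t_\sigma$ with $b(t')=\eta$. Let $t_{\sigma\conc\eta}$ be a rich extension of $t'$. Then the sequences $H(t_\sigma)$ form a full scheme. The branches of its tree are the values $H(\bigcup_\xi t_{z\restric\xi})$, which lie in $H''[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{implication}]
By hypothesis, $2^\mu=\kappa$ for some $\mu<\kappa$. Let $X\in\Theta$, and let $T$ be a (full) Miller tree. Choose a (full) scheme $\langle w_\sigma\rangle$ in $T$, and put $j(z)=\bigcup_\xi w_{z\restric\xi}$. The map $j$ is continuous, so $(j\circ H)^{-1}[X]$ is weakly Silver measurable. By Lemma~\ref{map}, there is a full Miller tree $U$ such that $j''[U]$ is contained in $X$ or disjoint from $X$. The downward closure of $\{w_\sigma:\sigma\in U\}$ is a (full) Miller subtree of $T$ whose set of branches is $j''[U]$.
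\end{proof}

We turn to Theorem~\ref{separation}. Its classical counterpart was proved by Laguzzi \cite{L14} using amalgamation. We force over $W$ instead, borrowing the idea of balanced conditions from Larson and Zapletal \cite{LZ20}. From now on $\kappa$ is inaccessible in $N$, and hence in $W$.

Say that $y\in\kappa^\kappa$ is \emph{unbounded} over $M$ if no $f\in\kappa^\kappa\cap M$ satisfies $y\le f$ pointwise. In $W$, let $\QQ$ consist of the pairs $(M,A)$ such that $M=N[z]$ for some $z\subseteq\kappa$, and $A\in M$ is a subset of $\kappa^\kappa$ of size at most $\kappa$. Formally, $M$ is represented by $z$. Put $(M',A')\le(M,A)$ if $M\subseteq M'$, $A\subseteq A'$, and every element of $A'\setminus A$ is unbounded over $M$. Let $\dot Y$ name the union of the second coordinates of the generic filter.

By the Laver--Woodin theorem \cite{La07}, a ground model is definable in any set forcing extension from a parameter in the ground model. So $\QQ$ and $\dot Y$ are definable in $W$ from a parameter in $N$. A decreasing sequence in $\QQ$ of length at most $\kappa$ has a lower bound: take the union of the sets $A$, and a model containing this union and all the earlier models. So $\QQ$ adds no $\kappa$-sequences of ordinals.

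\begin{claim}\label{bernstein}
$\QQ$ forces that $\dot Y$ is not weakly Miller measurable.
\end{claim}

\begin{proof}
Let $T$ be Miller and $(M,A)\in\QQ$. By extending, assume that $M$ is good and $T\in M$. By Fact~\ref{basic}(a), $W$ contains a branch $y$ that is generic over $M$ for the forcing $T$. It is unbounded over $M$ by density, and in particular $y\notin A$. Both $(M[y],A\cup\{y\})$ and $(M[y],A)$ extend $(M,A)$. The first forces $y\in\dot Y$, and the second forces $y\notin\dot Y$. By density, $[T]$ meets both $\dot Y$ and its complement.
\end{proof}

\begin{claim}\label{decide}
If $(M,A)\in\QQ$, $M$ is good and $v\in M$, then $(M,A)$ decides every statement $\varphi(\check v,\dot Y)$.
\end{claim}

\begin{proof}
Suppose not. By Fact~\ref{basic}(c,e), there are $\kappa^{<\kappa}$-names $\dot q_0,\dot q_1\in M$ and $s_0,s_1\in\kappa^{<\kappa}$ with the following property. Whenever $h\supset s_i$ is good over $M$, then $\dot q_i^h$ is a condition below $(M,A)$, which forces $\varphi$ if $i=0$ and $\neg\varphi$ if $i=1$. Take $h_0\supset s_0$ good over $M$, and $h_1\supset s_1$ good over $M[h_0]$. By Fact~\ref{basic}(d), $h_1$ is also good over $M$. Write $\dot q_i^{h_i}=(M_i,A_i)$, so that $M_i\subseteq M[h_i]$.

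We show that every $y\in A_0\setminus A$ is unbounded over $M[h_1]$. Otherwise there are $t_i\subset h_i$ such that $(t_0,t_1)$ forces $\dot y\le\dot f$ in the product, where $\dot y$ names $y$ in the first factor and $\dot f$ names an element of $\kappa^\kappa$ in the second. In $M$, choose for each $\alpha$ a value $f'(\alpha)$ that some extension of $t_1$ forces to be $\dot f(\alpha)$. Then $t_0\force\dot y\le f'$, although $y$ is unbounded over $M$.

By symmetry, every element of $A_1\setminus A$ is unbounded over $M[h_0]$. So $(M[h_0,h_1],A_0\cup A_1)$ extends both $(M_0,A_0)$ and $(M_1,A_1)$, a contradiction.
\end{proof}

Inaccessibility is used only in the next claim. Its density argument is the one of \cite{L15}.

\begin{claim}\label{bound}
Let $M$ be good, let $g\in\{0,1,*\}^\kappa$ be good over $M$, and let $x\in[T_g]$. Then every $f\in\kappa^\kappa\cap M[x]$ is bounded by a function in $\kappa^\kappa\cap M[g]$.
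\end{claim}

\begin{proof}
Let $D\in M$ be open dense in $2^{<\kappa}$, and let $p\in\{0,1,*\}^\gamma$. Going through the fewer than $\kappa$ sequences $t\in2^\gamma$, find a single $s\in2^{<\kappa}$ with $t\conc s\in D$ for all of them. Then $p\conc s$ forces that a whole level of $T_{\dot g}$ lies in $D$. So some level of $T_g$ lies in $D$.

Write $f=\dot f^x$, where $\dot f\in M$ is a $2^{<\kappa}$-name for an element of $\kappa^\kappa$. In $M[g]$, take for each $\alpha$ the first level of $T_g$ all of whose nodes decide $\dot f(\alpha)$. Let $f^*(\alpha)$ be the supremum of the decided values. Since the level has size ${<}\kappa$, we have $f^*(\alpha)<\kappa$. Clearly $f\le f^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
We first show that $\QQ$ forces every set of the form $\{x\in2^\kappa:\varphi(x,v,\dot Y)\}$, with $v\in\On^\kappa$, to be $\silver$- and $\silver^\stat$-measurable. Let a (stationary) Silver tree $T$ and a condition $(M,A)$ be given. By extending, assume that $M$ is good and contains $v$ and $T$. In $W$, define $c:2^\kappa\to2$ by
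\[
c(x)=1\quad\text{iff}\quad(M[x],A)\force_\QQ\varphi(\rho_T(x),v,\dot Y).
\]
This definition has its parameters in $M$. By Claim~\ref{constant}, $c$ is constant on $[T_g]$ for some $g$ good over $M$. For each $x\in[T_g]$, the model $M[x]$ is good by Lemma~\ref{cube}. So by Claim~\ref{decide}, $(M[x],A)$ decides $\varphi(\rho_T(x),v,\dot Y)$, and the decision is the same for all these $x$.

Let $x\in[T_g]$ and $(M',A')\le(M[g],A)$. By Claim~\ref{bound}, the elements of $A'\setminus A$ are unbounded over $M[x]$. So $(M'[x],A')$ extends both $(M',A')$ and $(M[x],A)$. Therefore $(M[g],A)$ forces whatever $(M[x],A)$ forces. It follows that $(M[g],A)$, which extends $(M,A)$, forces $\varphi(\cdot,v,\dot Y)$ to have a constant truth value on $\rho_T''[T_g]$. By Lemma~\ref{subtree}, this is the set of branches of a (stationary) Silver subtree of $T$.

Finally, in a $\QQ$-generic extension of $W$, take the class of sets that are hereditarily definable from $Y$ and elements of $\On^\kappa$. It is a model of $\mathsf{ZF}$ that is closed under $\kappa$-sequences, so it satisfies $\mathsf{DC}_\kappa$. It contains $Y$, and it has the same trees, branches and clubs as $W$. By the above and Claim~\ref{bernstein}, it is as required.
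\end{proof}

\section{Open questions}

The set $Y$ of Theorem~\ref{separation} is added generically, and we have no bound on its complexity.
\begin{itemize}
\item[Q.1] For inaccessible $\kappa$, can all $\On^\kappa$-definable sets be Silver measurable while some projective set is not Miller measurable?
\end{itemize}
We have not decided the converse of Theorem~\ref{implication}.
\begin{itemize}
\item[Q.2] Does full-Miller measurability of all sets imply Silver measurability of all sets?
\end{itemize}
The proof of Theorem~\ref{ccc} needs a finite alphabet.
\begin{itemize}
\item[Q.3] Is item (1) of Theorem~\ref{main}, for $\kappa=\omega_1$, consistent with the failure of $\mathsf{CH}$?
\end{itemize}

\end{document}
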